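\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\h}{\operatorname{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Bp}{\mathbf{B}_+}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{corb}{Corollary B}
\newtheorem*{propc}{Proposition C}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title[A Nagata formula for big divisors]{Newton-Okounkov bodies and a Nagata formula for big divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
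In this article, we construct, for each smooth point $x$ of an $n$-dimensional projective variety and each real number $r>1$, a valuation of volume $r$ along which every big divisor $D$ with $x\notin\Bp(D)$ has Seshadri constant exactly $\min\{\eps(D,x),(\vol(D)/r)^{1/n}\}$. It follows that every big divisor attains the volume bound along some valuation, and that its Newton-Okounkov bodies converge to a simplex along the associated flags. Moreover, vanishing along one valuation makes the direct images of any polarized fibration over a curve asymptotically semi-stable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a normal projective variety of dimension $n\geq 2$ over an algebraically closed field and let $D$ be a big divisor on $X$. If we impose increasingly strong vanishing conditions on the sections of the multiples of $D$, these conditions usually cease to be independent before the sections run out. The classical case in which this does not happen is that of a projective bundle $\mathbb{P}(E)$ over a curve in characteristic zero: by a theorem of Miyaoka \cite{Miy87}, its nef and pseudo-effective cones agree precisely when $E$ is semi-stable. Montero \cite{Mon17} computed the Newton-Okounkov bodies \cite{LM09,KK12} of these varieties for linear flags, and showed that semi-stability amounts to all of them being products of a segment and a simplex.

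On an arbitrary variety the natural conditions are multiplicities at points. Their independence is the subject of Nagata's conjecture, and of its extension by Biran and Szemberg. For ample divisors the following was proved very recently in \cite{OAI26a,OAI26b}; see \cite{Ito26} for an account in terms of Newton-Okounkov bodies.

\begin{thm}[OpenAI]\label{thm:openai}
Let $D$ be an ample divisor on a smooth complex projective variety $X$ of dimension $n\geq 2$. Then for every integer $r\geq r_0(X,D)$ the Seshadri constant of $D$ at $r$ very general points equals $(D^n/r)^{1/n}$.
\end{thm}

In arbitrary dimension, the proof starts from a Newton-Okounkov body of $D$ which is a simplex. Such a body exists when the section ring of $D$ is finitely generated, by the work of Anderson, K\"uronya and Lozovanu \cite{AKL14}. A big divisor, on the other hand, may have irrational volume or no Zariski decomposition on any birational model (see \cite[\S 2.3]{Laz04} and \cite[Chapter IV]{Nak04}), and it is not known to have any polyhedral Newton-Okounkov body.

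Following Boucksom, K\"uronya, Maclean and Szemberg \cite{BKMS15}, one may replace the $r$ points by a single real valuation $v$ centered at a smooth point $x$. Its volume $\vol(v)$ then plays the role of $r$. Write $\eps(D,v)$ for the asymptotic order up to which vanishing along $v$ imposes independent conditions, and $\tau(D,v)$ for the largest asymptotic order of vanishing of a section (see \S\ref{ss:series}). Thus $\eps(D,x)=\eps(D,\ord_x)$ is the moving Seshadri constant. Counting dimensions gives
$$\eps(D,v)\leq \left(\frac{\vol(D)}{\vol(v)}\right)^{1/n}\leq \tau(D,v).$$
Valuations for which the second inequality is an equality are called \emph{minimal} for $D$ in \cite{DHKRS17}. They have been studied on the plane \cite{DHKRS17,GMM18,Tev26}, on other surfaces \cite{GMMM22}, and for ample divisors in higher dimension \cite[Appendix C]{Ito26}. As far as we know, their existence for an arbitrary big divisor was open.

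We prove the following result (see Theorem \ref{thm:series} for graded linear series).

\begin{thma}
Let $X$ be a normal projective variety of dimension $n\geq2$ over an uncountable algebraically closed field, let $x\in X$ be a smooth point and let $r>1$ be a real number. There is a valuation $v$ centered at $x$, with $\frac1r\ord_x\leq v\leq \ord_x$ on $\cO_{X,x}$ and $\vol(v)=r$, such that
$$\eps(D,v)=\min\left\{\eps(D,x),\ \left(\frac{\vol(D)}{r}\right)^{1/n}\right\}$$
for every $\mathbb{Q}$-divisor $D$ with $x\notin\Bp(D)$. Over an arbitrary algebraically closed field, there is such a $v$ for any finite set of divisors $D$ given in advance.
\end{thma}

Each of the two terms is an upper bound for any valuation $v\leq\ord_x$ of volume $r$, so the formula is the best possible. In contrast with Theorem \ref{thm:openai}, there is no threshold for $r$, the point $x$ need not be general, the divisor need not be nef, and one valuation serves for all divisors.

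The valuation $v$ is the limit of divisorial valuations, each of which comes with a flag. Let $\Delta_n\subseteq\mathbb{R}^n$ be the convex hull of the origin and the standard basis.

\begin{corb}
In Theorem A, one can choose $v$ together with admissible flags $Y^j_\bullet$ on birational models of $X$ and linear maps $L_j\in\operatorname{GL}_n(\mathbb{Q})$, for $j\geq0$, with the following property. Let $D$ be any of the divisors in Theorem A, put $\lambda=(\vol(D)/r)^{1/n}$ and assume that $\lambda\leq\eps(D,x)$. Then:
\begin{itemize}
\item[(1)] $\eps(D,v)=\tau(D,v)=\lambda$, and $\vol(D,v\geq t)=\max\{\vol(D)-rt^n,0\}$ for all $t\geq0$.
\item[(2)] With $\theta=1-\frac1{2n}$, we have for every $j\geq 0$ that
$$\lambda\Delta_n\subseteq L_j\big(\Delta_{Y^j_\bullet}(D)\big)\subseteq r^{\theta^j}\lambda\Delta_n.$$
\end{itemize}
In particular, over any algebraically closed field, every big divisor $D$ has a minimal valuation centered at any given smooth point outside $\Bp(D)$.
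\end{corb}

Moreover, the picture found in \cite[Prop. B]{Mon17} for semi-stable bundles can be produced on any fibration over a curve.

\begin{propc}
Let $X$, $x$, $r$ and $v$ be as in Theorem A, over an uncountable field. Let $\pi:X\to C$ be a surjective morphism onto a smooth projective curve with an integral fiber $T\not\ni x$, and let $D$ be a very ample divisor such that $\lambda=(D^n/r)^{1/n}<\eps(D,x)$. Let $\mathcal{I}_m\subseteq\cO_X$ be the ideal sheaf defined at $x$ by the condition $v\geq m\lambda$. Then:
\begin{itemize}
\item[(1)] The vector bundles $E_m=\pi_*(\mathcal{I}_m(mD))$ satisfy
$$\lim_{m\to\infty}\frac{\mu_{\min}(E_m)}{m}=\lim_{m\to\infty}\frac{\mu_{\max}(E_m)}{m}=0.$$
\item[(2)] For every integer $b\geq1$ and every admissible flag $Y_\bullet$ with $Y_1=T$, the graded linear series $A_m=\h^0(X,\mathcal{I}_m(m(D+bT)))$ satisfies
$$\Delta_{Y_\bullet}(A_\bullet)=[0,b]\times\Delta_{Y_\bullet|T}(D|_T).$$
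\end{itemize}
\end{propc}

The construction of $v$ takes infinitely many steps, and we do not claim that $v$ is divisorial or quasi-monomial. Accordingly, Theorem A neither implies nor uses Theorem \ref{thm:openai}. We also do not settle whether Theorem \ref{thm:openai} holds for all big divisors, or whether every big divisor has a polyhedral Newton-Okounkov body for one single flag.

\subsubsection*{{\bf Outline of the article}} In \S2 we set up valuations and Seshadri constants of linear series, and in \S3 we collect what is needed about Newton-Okounkov bodies and slopes. In \S4 we describe an operation on systems of parameters which multiplies the volume of the associated valuation by a prescribed factor. In \S5 we show that a single section with high order of vanishing prevents the Seshadri constant from dropping under this operation, and we deduce the three statements above by iteration.

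\section{Preliminaries}

We work over an algebraically closed field $\Bbbk$ of arbitrary characteristic. Varieties are integral and $\mathbb{Q}$-divisors are $\mathbb{Q}$-Cartier. We fix a normal projective variety $X$ of dimension $n\geq2$ and a smooth closed point $x\in X$, with local ring $(\cO,\fm)$ and completion $\widehat{\cO}$. Lengths are denoted by $\ell$.

\subsection{Valuations} By a \emph{valuation centered at $x$} we mean a real valuation $v$ of $\Bbbk(X)$ which is trivial on $\Bbbk$, non-negative on $\cO$ and positive on $\fm$. It extends by continuity to $\widehat{\cO}$, where it may take the value $+\infty$ on a non-zero prime ideal. Inequalities between valuations are always understood on $\cO$. For $t\geq0$ we put $\fa_t(v)=\{f\in\cO\;|\;v(f)\geq t\}$, and we define the \emph{volume} of $v$ \cite{ELS03} by
$$\vol(v)=\lim_{t\to\infty}\frac{\ell(\cO/\fa_t(v))}{t^n/n!}.$$
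We will compute this limit directly for all the valuations that we use. Note that $\vol(cv)=c^{-n}\vol(v)$ for $c>0$, and that $v\leq v'$ implies $\fa_t(v)\subseteq\fa_t(v')$.

\subsection{Linear series and Seshadri constants}\label{ss:series}
A \emph{linear series at $x$} is a sequence $W=(W_m)_{m\geq0}$ of finite-dimensional subspaces of $\cO$ with $1\in W_m$ and $W_mW_l\subseteq W_{m+l}$ for all $m,l$, and such that
$$\vol(W)=\limsup_{m\to\infty}\frac{\dim W_m}{m^n/n!}$$
is finite. Such a sequence is increasing. For a valuation $v$ centered at $x$ we define
\begin{align*}
\eps(W,v)&=\sup\{t\geq0\;|\;W_m+\fa_{mt}(v)=\cO\text{ for all }m\gg0\},\\
\tau(W,v)&=\sup\{v(s)/m\;|\;m\geq1,\ 0\neq s\in W_m\},\\
\vol(W,v\geq t)&=\limsup_{m\to\infty}\frac{\dim (W_m\cap\fa_{mt}(v))}{m^n/n!},
\end{align*}
and we put $\eps(W,x)=\eps(W,\ord_x)$. Both $\eps$ and $\tau$ are non-decreasing and homogeneous of degree one in $v$. Comparing dimensions, we get
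\begin{equation}\label{eq:bound}
\eps(W,v)^n\vol(v)\leq\vol(W).
\end{equation}

Let $D$ be a $\mathbb{Q}$-divisor whose augmented base locus $\Bp(D)$ \cite{ELMNP06} does not contain $x$; in particular, $D$ is big. Choose $d\geq1$ such that $dD$ is Cartier and has a section $\sigma$ with $\sigma(x)\neq0$. Then $W_m=\sigma^{-m}\h^0(X,\cO_X(mdD))$ is a linear series at $x$ with $\vol(W)=d^n\vol(D)$. We put
$$\eps(D,v)=\frac{\eps(W,v)}d,\quad \tau(D,v)=\frac{\tau(W,v)}d,\quad \vol(D,v\geq t)=\frac{\vol(W,v\geq dt)}{d^n}.$$
These are the usual invariants, independent of $d$ and $\sigma$. The number $\eps(D,x)$ is positive, since $D$ is $\mathbb{Q}$-linearly equivalent to the sum of an ample divisor and an effective divisor avoiding $x$. It is the moving Seshadri constant of \cite[\S 6]{ELMNP09}, defined through separation of jets. For ample $D$ it is the ordinary Seshadri constant (see \cite[Theo. 6.4]{Dem92}, and \cite[\S 2.1]{Ito26} in any characteristic), which is concave and hence continuous on the ample cone.

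\section{Newton-Okounkov bodies and semi-stability}

\subsection{Newton-Okounkov bodies} An \emph{admissible flag} on an $n$-dimensional projective variety $Y_0$ is a chain of subvarieties $Y_0\supseteq Y_1\supseteq\cdots\supseteq Y_n=\{p\}$, where $Y_i$ has codimension $i$ and is smooth at $p$. Taking successive orders of vanishing defines a valuation $\nu_{Y_\bullet}$ with values in $\mathbb{Z}^n$. For a graded linear series $A_\bullet$, the \emph{Newton-Okounkov body} $\Delta_{Y_\bullet}(A_\bullet)$ is the closed convex hull of the vectors $\nu_{Y_\bullet}(s)/m$, where $m\geq 1$ and $0\neq s\in A_m$. For the complete linear series of a big divisor $D$ it is denoted by $\Delta_{Y_\bullet}(D)$, and this extends to $\mathbb{Q}$-divisors by homogeneity. If the flag lies on a birational model, we first pull back $D$.

We will use two facts \cite[Lemm. 1.4, Theo. 2.3]{LM09}. The valuation $\nu_{Y_\bullet}$ takes exactly $\dim A_m$ values on $A_m\setminus\{0\}$, so that
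\begin{equation}\label{eq:lattice}
\vol_{\mathbb{R}^n}(\Delta_{Y_\bullet}(A_\bullet))\geq\limsup_{m\to\infty}\frac{\dim A_m}{m^n},
\end{equation}
and $\vol_{\mathbb{R}^n}(\Delta_{Y_\bullet}(D))=\vol(D)/n!$ for every big divisor $D$.

\subsection{Slopes} Let $E\neq0$ be a vector bundle on a smooth projective curve $C$ of genus $g$. We denote by $\mu_{\max}(E)$ the largest slope of a sub-bundle of $E$ and by $\mu_{\min}(E)$ the smallest slope of a quotient bundle. We have $\mu_{\min}(E)\leq\mu_{\max}(E)$, with equality if and only if $E$ is semi-stable.

\begin{lemma}\label{lem:slopes}
If $\h^0(C,E)=0$, then $\mu_{\max}(E)\leq g-1$. If $\h^1(C,E)=0$, then $\mu_{\min}(E)\geq g-1$.
\end{lemma}

\begin{proof}
The first vanishing passes to sub-bundles and the second one to quotients. Apply the Riemann-Roch theorem to these.
\end{proof}

\section{Valuations attached to systems of parameters}

In this section we construct the divisorial valuations that approximate $v$. For $n=2$ the operation below introduces one more Puiseux pair, much as in MacLane's theory of key polynomials \cite{Mac36}. Limits of such sequences appear in \cite{FJ04} and \cite{BKMS15}.

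\subsection{Simple systems}

\begin{defn}\label{def:simple}
Let $F=(F_0,\ldots,F_{n-1})$ be a system of parameters of $\cO$ and let $e=\ell(\cO/(F))$. We say that $F$ is \emph{simple} if there is a valuation $w$ centered at $x$, with value group $\mathbb{Z}$, such that $w(F_i)=e$ for all $i$ and the residues of $F_1/F_0,\ldots,F_{n-1}/F_0$ are algebraically independent over $\Bbbk$.
\end{defn}

For instance, a regular system of parameters is simple, with $e=1$ and $w=\ord_x$.

\begin{notation}
Given a simple system, we denote by $S=\bigoplus_{i\geq0}\fa_i(w)/\fa_{i+1}(w)$ the graded ring of $w$. It is a domain with $S_0=\Bbbk$. The initial form of $0\neq f\in\cO$ is denoted by $\bar f\in S$. The subring $\Bbbk[\bar F]=\Bbbk[\bar F_0,\ldots,\bar F_{n-1}]$ is a polynomial ring.
\end{notation}

\begin{lemma}\label{lem:simple}
Let $F$ be a simple system. Then:
\begin{enumerate}
\item The residue field of $w$ is generated by the residues of the $F_i/F_0$.
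\item $S$ is a finite $\Bbbk[\bar F]$-module of rank $e$. In particular, $\vol(w/e)=e$.
\item Every valuation $\mu$ centered at $x$ satisfies $\mu\geq\min_i\mu(F_i)\cdot w/e$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $\widehat{\cO}$ is free of rank $e$ over $A=\Bbbk[[F_0,\ldots,F_{n-1}]]$. The extension of $w$ to $\widehat{\cO}$ restricts to $e\cdot\ord_A$ on $A$, by the algebraic independence of the residues. Every non-zero prime ideal of $\widehat{\cO}$ meets $A\setminus\{0\}$, so this extension is finite on $\widehat{\cO}\setminus\{0\}$ and defines a valuation of $\operatorname{Frac}\widehat{\cO}$. Its ramification index over $\operatorname{Frac}A$ is $e$, which is the degree of the field extension. By the fundamental inequality \cite[Chapter VI, \S 11]{ZS60}, it is the only extension of $e\cdot\ord_A$ and its residue degree is one. This proves (1).

Let $0\neq f\in\cO$ and consider the equation given by its minimal polynomial,
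\begin{equation}\label{eq:integral}
f^d+a_1f^{d-1}+\cdots+a_d=0.
\end{equation}
The $a_i$ lie in $A$, since $A$ is normal. As the extension of the valuation is unique, all the conjugates of $f$ have the same value, and hence $e\cdot\ord_A(a_i)\geq i\,w(f)$.

Taking the terms of degree $d\,w(f)$ in \eqref{eq:integral} shows that $\bar f$ is integral over $\Bbbk[\bar F]$. The rank of $S$ over $\Bbbk[\bar F]$ is at most $e$, because independent homogeneous elements lift to elements independent over $A$. It is at least $e$, because the degrees occurring in $S$ meet every class modulo $e$. Thus $S$ lies in the integral closure of $\Bbbk[\bar F]$ in a finite field extension, and so it is a finite module. Since the $\bar F_i$ have degree $e$, the part of $S$ of degree less than $et$ has dimension $e\,t^n/n!+O(t^{n-1})$. This proves (2).

For (3), put $c=\min_i\mu(F_i)$. Then $\mu(a_i)\geq c\cdot\ord_A(a_i)\geq i\,c\,w(f)/e$. By \eqref{eq:integral} we have $i\,\mu(f)\geq\mu(a_i)$ for some $i\geq 1$, and therefore $\mu(f)\geq c\,w(f)/e$.
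\end{proof}

For $c=(c_1,\ldots,c_{n-1})\in\Bbbk^{n-1}$, replacing $F_i$ by $F_i-c_iF_0$ for all $i\geq1$ gives another simple system with the same $e$ and $w$. We call it the \emph{translate} of $F$ by $c$.

\begin{lemma}\label{lem:general}
Let $F$ be a simple system and let $\mathcal{H}\subseteq\fm\setminus\{0\}$ be a set which is finite, or countable if $\Bbbk$ is uncountable. After replacing $F$ by a translate, the following hold:
\begin{enumerate}
\item There are a normal projective birational model $Y\to X$, a smooth point $p\in Y$ over $x$ and regular parameters $t,u_1,\ldots,u_{n-1}$ at $p$ such that $w$ is the order of vanishing along $\{t=0\}$, $u_i=F_i/F_0$, and $F_0=\gamma t^e$ for a unit $\gamma\in\cO_{Y,p}$.
\item For every $h\in\mathcal{H}$, the algebra $S/(\bar F_1,\ldots,\bar F_{n-1},\bar h)$ has finite dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the normalization of the graph of $[F_0:\cdots:F_{n-1}]:X\dashrightarrow\mathbb{P}^{n-1}$. The center of $w$ on $Y$ dominates $\mathbb{P}^{n-1}$, so it is a prime divisor $Z$, lying over $x$, and $w=\ord_Z$. By Lemma \ref{lem:simple}(1), the map $Z\to\mathbb{P}^{n-1}$ is birational. Choose $t\in\Bbbk(X)$ with $w(t)=1$. At a general point $p$ of $Z$, the varieties $Y$ and $Z$ are smooth, $t$ is an equation of $Z$, the function $F_0/t^e$ is a unit, and $Z\to\mathbb{P}^{n-1}$ is a local isomorphism. Hence (1) holds for all $c$ in a dense open subset of $\Bbbk^{n-1}$.

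Since the domain $S$ is integral over $\Bbbk[\bar F]$, the ideal $\bar hS$ contains a non-zero form $R_h(\bar F_0,\ldots,\bar F_{n-1})$. If $R_h(1,c)\neq0$, then the ideal generated by $\bar h$ and the $\bar F_i-c_i\bar F_0$ contains a power of $\bar F_0$, and (2) holds for $h$ by Lemma \ref{lem:simple}(2). Our assumption on $\mathcal{H}$ allows us to satisfy all these conditions on $c$ at once.
\end{proof}

\subsection{Increasing the volume}

\begin{propo}\label{prop:operation}
Let $F$ be a simple system satisfying Lemma \ref{lem:general}(1). Let $N>e$ be a prime number different from the characteristic of $\Bbbk$, let $P\geq N+2$ be an integer, and put
\begin{equation}\label{eq:G}
\begin{gathered}
G_0=F_0^P,\qquad G_{n-1}=F_{n-1}^N-F_0^{N+1},\\
G_i=F_i^N-F_{i+1}F_0^{N-1}\quad(1\leq i\leq n-2).
\end{gathered}
\end{equation}
Then $G=(G_0,\ldots,G_{n-1})$ is a simple system, of colength $e'=ePN^{n-1}$. If $w'$ is its valuation, then $\mu=w/e$ and $\mu'=Nw'/e'$ satisfy
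$$\frac NP\,\mu\leq\mu'\leq\mu\qquad\text{and}\qquad\vol(\mu')=\frac PN\vol(\mu).$$
\end{propo}

\begin{proof}
The forms of lowest degree of the $G_i$ in $A=\Bbbk[[F_0,\ldots,F_{n-1}]]$ have degrees $P,N,\ldots,N$, and their only common zero is the origin. Hence $\ell(A/(G))=PN^{n-1}$. Since $\widehat{\cO}$ is free of rank $e$ over $A$, we get $\ell(\cO/(G))=e'$.

Let $\kappa=\Bbbk(U_1,\ldots,U_{n-1})$, where the $U_i$ are indeterminates. We will construct a local homomorphism
$$\varphi:\widehat{\cO}_{Y,p}=\Bbbk[[t,u_1,\ldots,u_{n-1}]]\to\kappa[[s]]$$
such that $\varphi(G_i)=U_i\varphi(G_0)$ for $i\geq1$. After division by $F_0^N$, the equations to be solved are
\begin{align}
u_{i+1}&=u_i^N-U_i(\gamma t^e)^{P-N}\qquad(1\leq i\leq n-2),\label{eq:arc1}\\
0&=u_{n-1}^N-\gamma t^e-U_{n-1}(\gamma t^e)^{P-N}.\label{eq:arc2}
\end{align}
Put $Q=N^{n-1}$, choose $y_0\in\Bbbk^*$ with $y_0^Q=\gamma(p)$, and substitute
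$$t=s^Q,\qquad u_1=s^e(y_0+z),$$
where $z$ is a new variable. The Jacobian matrix of the system \eqref{eq:arc1} with respect to $u_2,\ldots,u_{n-1}$ is the identity at the origin, so the system has a solution in the maximal ideal of $\kappa[[s,z]]$. Since $P-N\geq2$, this solution satisfies $u_i\equiv u_1^{N^{i-1}}$ modulo $s^{2Qe}$. In particular, every $u_i$ is divisible by $s$, and $\gamma\equiv\gamma(p)$ modulo $s$. The right-hand side of \eqref{eq:arc2} therefore has the form
$$s^{Qe}\big((y_0+z)^Q-\gamma(p)+s\,\psi(s,z)\big),\qquad\psi\in\kappa[[s,z]].$$
As $Qy_0^{Q-1}\neq0$, it vanishes for some $z\in s\kappa[[s]]$. This defines $\varphi$.

The series $\varphi(G_0)$ has order $PQe=e'>0$, so it is transcendental over $\kappa$. Thus $\varphi(G_0),\ldots,\varphi(G_{n-1})$ are algebraically independent over $\Bbbk$, and $\varphi$ is injective on $\cO_{Y,p}$. It follows that $w'=\ord_s\circ\,\varphi$ is a valuation centered at $x$. Its value group is $\mathbb{Z}$, because $w'(t)=Q$ and $w'(u_1)=e$ are coprime. Finally, $w'(G_i)=e'$ for all $i$, and the residue of $G_i/G_0$ is $U_i$. Hence $G$ is simple.

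We have $\min_iw'(F_i)=Qe$, so Lemma \ref{lem:simple}(3) for $F$ gives $w'\geq Qw$, that is, $\mu'\geq\frac NP\mu$. We have $\min_i\mu(G_i)\geq N$, so Lemma \ref{lem:simple}(3) for $G$ gives $\mu\geq\mu'$. By Lemma \ref{lem:simple}(2), $\vol(\mu')=e'/N^n=\frac PNe=\frac PN\vol(\mu)$.
\end{proof}

\section{Seshadri constants and Newton-Okounkov bodies of big divisors}

\subsection{Surfaces}

The following example explains the idea of the proof. It is not used later.

\begin{exmp}
Let $n=2$. Suppose that $\eps(D,x)\geq\lambda$ and that some section of $mD$ vanishes to order at least $m\lambda'$ at $x$, with $\lambda'>\lambda$. In general coordinates, the Newton-Okounkov body for the order of vanishing at $x$ then contains a right triangle with legs $\lambda'$ and $\lambda$. The operation \eqref{eq:G} with $P/N=\lambda'/\lambda$ changes the valuation so that the hypotenuse of this triangle becomes a level set. The Seshadri constant stays at least $\lambda$, while the volume of the valuation is multiplied by $\lambda'/\lambda$. If $\vol(D)=r\lambda^2$, a dimension count allows any $\lambda'<r^{1/2}\lambda$. Repeating the argument gives valuations of volume close to $r^{1/2},r^{3/4},r^{7/8},\ldots$, all with Seshadri constant at least $\lambda$.

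For a line $D$ in $\mathbb{P}^2$, the limit valuation has $\eps(D,v)=1/\sqrt r$ for every $r>1$. In comparison, the Seshadri constant at $r=2$ points is $1/2$.
\end{exmp}

\subsection{Some reductions}

The first lemma reduces Theorem A to countably many divisors.

\begin{lemma}\label{lem:numerical}
Let $D$ and $D'$ be numerically equivalent $\mathbb{Q}$-divisors whose augmented base loci do not contain $x$. Then $\vol(D)=\vol(D')$, and $\eps(D,v)=\eps(D',v)$ for every valuation $v$ centered at $x$.
\end{lemma}

\begin{proof}
After scaling, we may assume that $D$ and $D'$ are Cartier and have sections that do not vanish at $x$. By Fujita's vanishing theorem \cite{Fuj83} and Castelnuovo-Mumford regularity, there is a very ample divisor $H$ such that $H+M$ is globally generated for every nef Cartier divisor $M$. After replacing $H$ by a multiple, $x$ is not a base point of $|aD'-H|$ for some $a\geq 1$. Then for every $m$ the divisor
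$$(m+a)D'-mD=(aD'-H)+(H+m(D'-D))$$
has a section that does not vanish at $x$. Multiplying by this section gives $\vol(D')\geq\vol(D)$ and $\eps(D',v)\geq\eps(D,v)$. We conclude by symmetry.
\end{proof}

The second lemma shows that equality in \eqref{eq:bound} determines the other invariants.

\begin{lemma}\label{lem:equality}
Let $W$ be a linear series at $x$. Suppose that $\lambda=\eps(W,v)$ satisfies $\lambda^n\vol(v)=\vol(W)>0$. Then $\tau(W,v)=\lambda$ and
$$\vol(W,v\geq t)=\max\{\vol(W)-t^n\vol(v),0\}\qquad\text{for all }t\geq0.$$
\end{lemma}

\begin{proof}
For $t<\lambda$ and $m\gg0$ we have $\dim(W_m\cap\fa_{mt}(v))=\dim W_m-\ell(\cO/\fa_{mt}(v))$. This gives the formula for $t<\lambda$, and then for $t\geq\lambda$ by monotonicity. It also shows that $\tau(W,v)\geq\lambda$ and that $\vol(W)$ is a limit.

Suppose that $0\neq s\in W_l$ has $v(s)=lt$ with $t>\lambda$. For $m\gg0$ and $a=\lceil m\lambda/(lt)\rceil$ we have $s^aW_{m-al}\subseteq W_m\cap\fa_{m\lambda}(v)$. Hence $\vol(W,v\geq\lambda)\geq(1-\lambda/t)^n\vol(W)>0$, a contradiction.
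\end{proof}

\subsection{A computation in the graded ring}

We now come to the main step. Passing to initial forms in order to separate jets is a familiar device (cf. \cite{Ito13,Ito26}). Here it is applied in the graded ring of a simple system.

\begin{propo}\label{prop:key}
Keep the notation of Proposition \ref{prop:operation}. Let $W$ be a linear series at $x$ and let $0<\lambda\leq\eps(W,\mu)$. Suppose that there are $l\geq1$ and $0\neq h\in W_l$ such that
$$\mu(h)\geq\frac PN\lambda l\qquad\text{and}\qquad\dim_\Bbbk S/(\bar F_1,\ldots,\bar F_{n-1},\bar h)<\infty.$$
Then $\eps(W,\mu')\geq\lambda$.
\end{propo}

\begin{proof}
We grade $S$ by $\mu$, so that the degrees lie in $\frac1e\mathbb{N}$ and the $\bar F_i$ have degree one. Let $\overline{W}_m\subseteq S$ be the span of the initial forms of the elements of $W_m$. Every non-zero homogeneous element of $\overline{W}_m$ is the initial form of an element of $W_m$, and $\overline{W}_m\overline{W}_{m'}\subseteq\overline{W}_{m+m'}$. Fix a real number $a$ with $0<a<\lambda$. The constants $C_1,C_2,C_3$ below may depend on $a$, but not on $m$, $k$, $\beta$ or $b$.

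\vspace{2mm}
\noindent{\it Step 1. A spanning set of $S$.} The initial form $\bar G_0=\bar F_0^P$ has degree $P$. The forms $\bar G_i=\bar F_i^N-\bar F_{i+1}\bar F_0^{N-1}$, for $1\leq i\leq n-2$, and $\bar G_{n-1}=\bar F_{n-1}^N$ have degree $N$. By descending induction on $i$, the ideals $(\bar G_1,\ldots,\bar G_{n-1})$ and $(\bar F_1,\ldots,\bar F_{n-1})$ of $S$ have the same radical. By the graded Nakayama lemma, $S$ is therefore a finite module over each of the two subrings
$$\Bbbk[\bar G_1,\ldots,\bar G_{n-1},\bar h]\qquad\text{and}\qquad\Bbbk[\bar G_0,\bar G_1,\ldots,\bar G_{n-1}].$$
Using the first one, we find a finite set $B$ of homogeneous elements such that $S$ is spanned over $\Bbbk$ by the products
\begin{equation}\label{eq:products}
y\,\bar G_1^{\beta_1}\cdots\bar G_{n-1}^{\beta_{n-1}}\,\bar h^b,\qquad y\in B,\ \beta\in\mathbb{N}^{n-1},\ b\in\mathbb{N}.
\end{equation}

\vspace{2mm}
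\noindent{\it Step 2. Products that lie in $\overline{W}_m$.} Since $a<\eps(W,\mu)$, for $m\gg0$ the space $\overline{W}_m$ contains all the homogeneous elements of degree less than $ma$. The element $y\,\bar G_1^{\beta_1}\cdots\bar G_{n-1}^{\beta_{n-1}}$ has degree $N|\beta|+\deg y$, and $\bar h^b\in\overline{W}_{bl}$. Hence there is a constant $C_1$ such that the product \eqref{eq:products} lies in $\overline{W}_m$ whenever
\begin{equation}\label{eq:inW}
m\geq\frac{N|\beta|}{a}+bl+C_1.
\end{equation}

\vspace{2mm}
\noindent{\it Step 3. Products that lie in a power of $J=(\bar G_0,\ldots,\bar G_{n-1})S$.} The second subring of Step 1 is generated in degrees at most $P$. Hence there is a constant $C_2\geq0$ such that, for every $i\in\mathbb{N}$, each homogeneous element of degree at least $P(i+C_2)$ lies in $J^i$. The degree of $\bar h^b$ is at least $P\,abl/N$. So the product \eqref{eq:products} lies in $J^k$ whenever
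\begin{equation}\label{eq:inJ}
|\beta|+\frac{abl}{N}\geq k+C_2+1.
\end{equation}

\vspace{2mm}
\noindent{\it Step 4. Conclusion.} If \eqref{eq:inJ} fails, then $N|\beta|/a+bl<\frac Na(k+C_2+1)$. Comparing with \eqref{eq:inW}, we obtain a constant $C_3$ such that
$$S=\overline{W}_m+J^k\qquad\text{whenever }m\geq\frac{Nk}{a}+C_3.$$
Fix such $m$ and $k$, and let $I=(G_0,\ldots,G_{n-1})\subseteq\cO$. Every non-zero homogeneous element of $J^k$ is the initial form of an element of $I^k$. Thus we can raise the value under $\mu$ of any non-zero element of $\cO$ by at least $1/e$, by subtracting an element of $W_m+I^k$. Repeating this gives
$$\cO=W_m+I^k+\fa_{Pk}(\mu).$$
Now $I^k\subseteq\fa_{Nk}(\mu')$ because $\mu'(G_i)=N$, and $\fa_{Pk}(\mu)\subseteq\fa_{Nk}(\mu')$ because $\mu'\geq\frac NP\mu$. Hence $W_m+\fa_{Nk}(\mu')=\cO$. Taking $k=\lfloor a(m-C_3)/N\rfloor$ for large $m$ shows that $\eps(W,\mu')\geq a$. Finally, let $a$ tend to $\lambda$.
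\end{proof}

\subsection{Proofs of main results}

We first treat arbitrary linear series. As in \S1, we put $\theta=1-\frac1{2n}$.

\begin{thm}\label{thm:series}
Let $r>1$ and let $\mathcal{W}$ be a set of linear series at $x$ which is finite, or countable if $\Bbbk$ is uncountable. There is a valuation $v$ centered at $x$, with $\frac1r\ord_x\leq v\leq\ord_x$ and $\vol(v)=r$, such that for every $W\in\mathcal{W}$ we have
$$\eps(W,v)=\lambda_W,\qquad\text{where }\ \lambda_W=\min\left\{\eps(W,x),\left(\frac{\vol(W)}{r}\right)^{1/n}\right\}.$$
\end{thm}

\begin{proof}
Any valuation $v\leq\ord_x$ of volume $r$ satisfies $\eps(W,v)\leq\lambda_W$, by monotonicity and \eqref{eq:bound}. So only the reverse inequality has to be proved, and we may discard the series with $\lambda_W=0$.

We construct inductively simple systems $F^{(j)}$, with colengths $e_j$ and valuations $w_j$, and positive integers $M_j$, such that $v_j=M_jw_j/e_j$ and $r_j=\vol(v_j)$ satisfy
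\begin{equation}\label{eq:induction}
r_j<r\qquad\text{and}\qquad\eps(W,v_j)\geq\lambda_W\quad\text{for all }W\in\mathcal{W}.
\end{equation}
We start with a regular system of parameters and $M_0=1$, so that $v_0=\ord_x$ and $r_0=1$. Suppose that the construction has reached the index $j$.

\vspace{2mm}
\noindent{\it Step 1. Choice of the exponents.} Since $r/r_j>1$, for every sufficiently large prime $N$ there is an integer $P\geq N+2$ such that
\begin{equation}\label{eq:PN}
\left(\frac r{r_j}\right)^{1/(2n)}\leq\frac PN<\left(\frac r{r_j}\right)^{1/n}.
\end{equation}
Fix such a pair, with $N$ larger than $e_j$ and than the characteristic of $\Bbbk$.

\vspace{2mm}
\noindent{\it Step 2. Sections with high order of vanishing.} Let $W\in\mathcal{W}$ and $t=\frac PN\lambda_W$. By \eqref{eq:PN} we have $t^n\vol(v_j)<r\lambda_W^n\leq\vol(W)$. Hence $\dim W_l>\ell(\cO/\fa_{lt}(v_j))$ for some $l\geq 1$, and there is $0\neq h_W\in W_l$ with $v_j(h_W)\geq\frac PN\lambda_Wl$.

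\vspace{2mm}
\noindent{\it Step 3. The next valuation.} Replace $F^{(j)}$ by a translate as in Lemma \ref{lem:general}, with $\mathcal{H}=\{h_W\;|\;W\in\mathcal{W}\}$. Let $F^{(j+1)}$ be the system \eqref{eq:G} and put $M_{j+1}=NM_j$. In the notation of Proposition \ref{prop:operation} we have $v_j=M_j\mu$ and $v_{j+1}=M_j\mu'$. Therefore
\begin{equation}\label{eq:compare}
r_{j+1}=\frac PN\,r_j<r\qquad\text{and}\qquad\frac{r_j}{r_{j+1}}\,v_j\leq v_{j+1}\leq v_j.
\end{equation}
Proposition \ref{prop:key}, applied to $h_W$ and $\lambda=\lambda_W/M_j$, gives $\eps(W,v_{j+1})\geq\lambda_W$. This completes the induction.

\vspace{2mm}
\noindent{\it Step 4. Passage to the limit.} By \eqref{eq:PN} we have $r/r_{j+1}\leq(r/r_j)^\theta$, and hence
\begin{equation}\label{eq:rate}
1<r/r_j\leq r^{\theta^j}.
\end{equation}
In particular, $r_j$ tends to $r$. By \eqref{eq:compare}, the sequence $v_j$ is non-increasing on $\cO$, while $r_jv_j$ is non-decreasing. So the $v_j$ converge pointwise to a valuation $v$ centered at $x$, and
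\begin{equation}\label{eq:sandwich}
\frac{r_j}{r}\,v_j\leq v\leq v_j\qquad\text{for all }j.
\end{equation}
For $j=0$ this reads $\frac1r\ord_x\leq v\leq\ord_x$. It also shows that the lower and upper limits of $n!\,\ell(\cO/\fa_t(v))/t^n$ lie between $r_j$ and $r_j(r/r_j)^n$, so that $\vol(v)=r$. Finally, \eqref{eq:induction} and \eqref{eq:sandwich} give $\eps(W,v)\geq\frac{r_j}r\lambda_W$ for all $j$, and hence $\eps(W,v)\geq\lambda_W$.
\end{proof}

\begin{proof}[Proof of Theorem A]
For finitely many divisors, apply Theorem \ref{thm:series} to their linear series at $x$. If $\Bbbk$ is uncountable, choose one representative of each numerical class of $\mathbb{Q}$-divisors $D$ with $x\notin\Bp(D)$. There are countably many of them. Apply Theorem \ref{thm:series} to their linear series, and conclude by Lemma \ref{lem:numerical}.
\end{proof}

\begin{proof}[Proof of Corollary B]
Take for $v$ the valuation just constructed. Part (1) follows from Theorem A and Lemma \ref{lem:equality}. Since $\eps(D,x)>0$, the assumption $\lambda\leq\eps(D,x)$ holds for any given $D$ once $r$ is large. This gives the last assertion of the corollary.

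For (2), fix $j$ and write $F$, $e$, $w$, $M$ for $F^{(j)}$, $e_j$, $w_j$, $M_j$, after the translation made in Step 3 above. With the notation of Lemma \ref{lem:general}(1), let $Y^j_\bullet$ be the admissible flag on $Y$ given near $p$ by $Y^j_i=\{t=u_1=\cdots=u_{i-1}=0\}$ for $1\leq i\leq n$. Put
$$L_j(a_0,\ldots,a_{n-1})=M\left(\frac{a_0}{e}-a_1-\cdots-a_{n-1},\ a_1,\ldots,a_{n-1}\right)$$
and $\nu=L_j\circ\nu_{Y^j_\bullet}$. For $0\neq f\in\cO$, the vector $\nu(f)$ depends only on $\bar f$, and the sum of its coordinates is $v_j(f)$. Moreover, $\nu(F_0),\ldots,\nu(F_{n-1})$ are $M$ times the standard basis vectors.

Let us check that the coordinates of $\nu(f)$ are non-negative. Write $\nu_{Y^j_\bullet}(f)=(a_0,\ldots,a_{n-1})\in\mathbb{N}^n$, so that $a_0=w(f)$. By Lemma \ref{lem:simple}(1), the restriction of $f^e/F_0^{a_0}$ to $Y^j_1$ is a rational function $R(u_1,\ldots,u_{n-1})$. Thus $\bar f^e=\bar F_0^{a_0}R(\bar F_1/\bar F_0,\ldots,\bar F_{n-1}/\bar F_0)$ lies in the fraction field of $\Bbbk[\bar F]$. It is integral over $\Bbbk[\bar F]$, so $R$ is a polynomial of degree at most $a_0$. Since $\gamma$ is a unit at $p$, the lexicographically smallest exponent of $R$ is $e(a_1,\ldots,a_{n-1})$. Hence $a_1+\cdots+a_{n-1}\leq a_0/e$, as claimed.

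It follows that $L_j(\Delta_{Y^j_\bullet}(D))\subseteq\tau(D,v_j)\Delta_n$. By \eqref{eq:sandwich}, \eqref{eq:rate} and part (1), we have $\tau(D,v_j)\leq\frac r{r_j}\tau(D,v)\leq r^{\theta^j}\lambda$. This gives the second inclusion.

For the first inclusion we may scale $D$ so that $d=1$ in \S\ref{ss:series}. Let $W$ be the corresponding linear series. We have $\eps(W,v_j)\geq\lambda$, by \eqref{eq:induction} and Lemma \ref{lem:numerical}. Let $0<a<\lambda$ and $m\gg0$, and let $l$ be the largest integer with $lM<ma$. For each $i$ there is $s\in W_m$ congruent to $F_i^l$ modulo $\fa_{ma}(v_j)$, and then $\nu(s)=l\,\nu(F_i)$. Letting $m\to\infty$ and $a\to\lambda$, we see that $L_j(\Delta_{Y^j_\bullet}(D))$ contains $\lambda$ times each standard basis vector. It also contains $\nu(1)=0$, and so it contains $\lambda\Delta_n$.
\end{proof}

\begin{proof}[Proof of Proposition C]
Write $T=\pi^*q$ and let $g$ be the genus of $C$. For every large integer $d$ the divisors $D_\pm=dD\pm T$ are ample, and $(D_\pm^n/r)^{1/n}<\eps(D_\pm,x)$ by continuity. We have $D_\pm^n=d^nD^n\pm nd^{n-1}(D^{n-1}\cdot T)$. Hence Theorem A and Lemma \ref{lem:equality} give
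\begin{equation}\label{eq:pm}
\tau(D_-,v)<d\lambda<\eps(D_+,v).
\end{equation}

We claim that
\begin{equation}\label{eq:vanishing}
\h^0(X,\mathcal{I}_m(mD-T))=0\qquad\text{for all }m\geq1.
\end{equation}
Indeed, let $s$ be a non-zero element of this space, let $\sigma_T$ be the section defining $T$, and take $d\geq m$ large. Then $s^d\sigma_T^{d-m}$ is a non-zero section of $mD_-$ with value at least $md\lambda$, which contradicts \eqref{eq:pm}.

(1) By \eqref{eq:vanishing} we have $\h^0(C,E_m(-q))=0$, so $\mu_{\max}(E_m)\leq g$ by Lemma \ref{lem:slopes}. Now fix a large $d$ and put $l=\lfloor m/d\rfloor$. The divisor $mD+lT$ is the sum of $lD_+$ and a globally generated divisor. So, by \eqref{eq:pm}, its sections surject onto $\cO/\fa_{m\lambda}(v)$ for $m\gg0$. Fujita's vanishing theorem gives $\h^1(X,\cO_X(mD+lT))=0$ for $m\gg0$. Hence $\h^1(X,\mathcal{I}_m(mD+lT))=0$, and $\h^1(C,E_m(lq))=0$ by the Leray spectral sequence. Lemma \ref{lem:slopes} then gives $\mu_{\min}(E_m)\geq g-1-m/d$ for $m\gg0$. Since $d$ is arbitrarily large, (1) follows.

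(2) Let $0\neq s\in A_m$. By \eqref{eq:vanishing}, its order of vanishing $a$ along $T$ is at most $mb$. Since $\cO_T(T)$ is trivial, $s/\sigma_T^a$ restricts to a non-zero section of $mD|_T$. Therefore
$$\Delta_{Y_\bullet}(A_\bullet)\subseteq[0,b]\times\Delta_{Y_\bullet|T}(D|_T),$$
and the right-hand side has volume $b\,(D^{n-1}\cdot T)/(n-1)!$. On the other hand, we have $\dim A_m\geq h^0(X,\cO_X(m(D+bT)))-\ell(\cO/\fa_{m\lambda}(v))$, so \eqref{eq:lattice} gives
$$\vol_{\mathbb{R}^n}(\Delta_{Y_\bullet}(A_\bullet))\geq\frac{(D+bT)^n-r\lambda^n}{n!}=\frac{b\,(D^{n-1}\cdot T)}{(n-1)!}.$$
Two nested convex bodies with the same positive volume are equal.
\end{proof}

\begin{thebibliography}{ELMNP09}

\bibitem[AKL14]{AKL14} D. Anderson, A. K\"uronya and V. Lozovanu, \emph{Okounkov bodies of finitely generated divisors}, Int. Math. Res. Not. (2014), no. 9, 2343--2355.

\bibitem[BKMS15]{BKMS15} S. Boucksom, A. K\"uronya, C. Maclean and T. Szemberg, \emph{Vanishing sequences and Okounkov bodies}, Math. Ann. 361 (2015), 811--834.

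\bibitem[Dem92]{Dem92} J.-P. Demailly, \emph{Singular Hermitian metrics on positive line bundles}, in Complex algebraic varieties (Bayreuth, 1990), Lecture Notes in Math. 1507, Springer, 1992, 87--104.

\bibitem[DHKRS17]{DHKRS17} M. Dumnicki, B. Harbourne, A. K\"uronya, J. Ro\'e and T. Szemberg, \emph{Very general monomial valuations of $\mathbb{P}^2$ and a Nagata type conjecture}, Comm. Anal. Geom. 25 (2017), 125--161.

\bibitem[ELMNP06]{ELMNP06} L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, M. Nakamaye and M. Popa, \emph{Asymptotic invariants of base loci}, Ann. Inst. Fourier 56 (2006), 1701--1734.

\bibitem[ELMNP09]{ELMNP09} L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, M. Nakamaye and M. Popa, \emph{Restricted volumes and base loci of linear series}, Amer. J. Math. 131 (2009), 607--651.

\bibitem[ELS03]{ELS03} L. Ein, R. Lazarsfeld and K. E. Smith, \emph{Uniform approximation of Abhyankar valuation ideals in smooth function fields}, Amer. J. Math. 125 (2003), 409--440.

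\bibitem[FJ04]{FJ04} C. Favre and M. Jonsson, \emph{The valuative tree}, Lecture Notes in Math. 1853, Springer, 2004.

\bibitem[Fuj83]{Fuj83} T. Fujita, \emph{Vanishing theorems for semipositive line bundles}, in Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. 1016, Springer, 1983, 519--528.

\bibitem[GMM18]{GMM18} C. Galindo, F. Monserrat and J. J. Moyano-Fern\'andez, \emph{Minimal plane valuations}, J. Algebraic Geom. 27 (2018), 751--783.

\bibitem[GMMM22]{GMMM22} C. Galindo, F. Monserrat, C.-J. Moreno-\'Avila and J. J. Moyano-Fern\'andez, \emph{On the valuative Nagata conjecture}, arXiv:2208.11041.

\bibitem[Ito13]{Ito13} A. Ito, \emph{Okounkov bodies and Seshadri constants}, Adv. Math. 241 (2013), 246--262.

\bibitem[Ito26]{Ito26} A. Ito, \emph{Nagata's conjecture and multipoint Seshadri constants via Newton--Okounkov bodies}, arXiv:2612.12634.

\bibitem[KK12]{KK12} K. Kaveh and A. G. Khovanskii, \emph{Newton-Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. 176 (2012), 925--978.

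\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LM09]{LM09} R. Lazarsfeld and M. Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 783--835.

\bibitem[Mac36]{Mac36} S. MacLane, \emph{A construction for absolute values in polynomial rings}, Trans. Amer. Math. Soc. 40 (1936), 363--395.

\bibitem[Miy87]{Miy87} Y. Miyaoka, \emph{The Chern classes and Kodaira dimension of a minimal variety}, in Algebraic geometry (Sendai, 1985), Adv. Stud. Pure Math. 10, 1987, 449--476.

\bibitem[Mon17]{Mon17} P. Montero, \emph{Newton-Okounkov bodies on projective bundles over curves}, arXiv preprint, March 2017.

\bibitem[Nak04]{Nak04} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.

\bibitem[OAI26a]{OAI26a} OpenAI, \emph{Maximal Seshadri constants on arbitrary polarized surfaces}, preprint, September 2026, github.com/openai/math.

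\bibitem[OAI26b]{OAI26b} OpenAI, \emph{Maximal multipoint Seshadri constants in higher dimensions}, preprint, October 2026, github.com/openai/math.

\bibitem[Tev26]{Tev26} J. Tevelev, \emph{On OpenAI's proof of the Nagata conjecture}, arXiv:2610.30050.

\bibitem[ZS60]{ZS60} O. Zariski and P. Samuel, \emph{Commutative algebra, Vol. II}, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
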